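# A short proof of the minimax gap in density-sensitive semisupervised inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azizyan, Singh and Wasserman (2013) showed that unlabeled data improve the minimax rate of regression when the regression function is Lipschitz in a density-sensitive metric. We give a short, self-contained proof. For the lower bound, each point of a grid is joined to one of two hubs according to a coin toss. For the upper bound, we count neighbors among $n+1$ exchangeable points. We also close a gap in the original argument, which concerns estimating the metric when the marginal distribution is singular.

## 1. Introduction

Consider a regression problem with $n$ labeled pairs $(X_i,Y_i)$ and a further $m$ covariates whose responses are missing. The extra covariates can help if the regression function $f$ is tied to the marginal distribution $P_X$. Azizyan, Singh and Wasserman (2013), henceforth ASW, express this tie through a metric in which travel across regions of high density is cheap. They show that a kernel estimator built on this metric beats every supervised estimator.

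Our proof of their theorem has three ingredients.

1. The hard distributions live on two stars of line segments. A site that the sample misses carries a fair coin, and this gives the lower bound at once. No reference measure, affinity calculation or Assouad's lemma is needed.
2. The risk of the kernel estimator is bounded by a counting argument, with no binomial moment calculations.
3. The estimated metric is controlled by straightening paths where the density is high. Bernstein's inequality is the only outside result used.

Informally, the theorem is as follows. Let $0<\xi<d-3$. Section 4 defines the classes $\mathcal Q(\alpha,\sigma)$ of ASW and their union $\mathcal P_n$.

1. (Theorem 4.3.) The semisupervised kernel estimator with parameters $(\alpha,\sigma)$ has risk at most $Cn^{-2/(2+\xi)}$ on $\mathcal Q(\alpha,\sigma)$.
2. (Theorem 4.1.) Every supervised estimator has worst-case risk at least $cn^{-2/(d-1)}$ on $\mathcal P_n$. This already holds on a single $\mathcal Q(\alpha,\sigma)$ when $\alpha$ is large enough.
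3. (Corollary 4.4 and Theorem 5.1.) The ratio of the minimax risks is therefore at most $Cn^{-2(d-3-\xi)/((2+\xi)(d-1))}\to0$.

**Remark.** Two points in the original statement need care.

First, the upper bound of ASW rests on a sup-norm bound for a kernel density estimator, and that bound fails for some members of the class. We prove (1) for every kernel under their bound. We also prove it without their bound for every Lipschitz or nonincreasing kernel.

Second, their Theorem 5.2 gives the estimator the true $(\alpha,\sigma)$, as does (1). For Lipschitz kernels we also obtain one estimator for all of $\mathcal P_n$, provided $\log m=O(n^{\xi/(2+\xi)})$. Without some restriction on $m$, no such estimator need exist (Supplement B).

*Related work.* The model and the estimator are due to ASW. So is the idea of hiding about $n$ bits in a $(d-1)$-dimensional grid whose sites attach to one of two clusters. Earlier lower bounds based on closely spaced clusters appear in Singh, Nowak and Zhu (2008) and Azizyan, Singh and Wasserman (2011). Göpfert et al. (2019) and Mey and Loog (2019) discuss the theorem, but we know of no second proof.

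Our tools have classical sources. The unseen coin is the no-free-lunch argument [Devroye, Györfi and Lugosi (1996)]. Exchanging the test point with the sample points goes back to Stone (1977) and Haussler, Littlestone and Warmuth (1994). Our count is an empirical form of the covering argument in Chapter 5 of Györfi et al. (2002). Bounding the length of a path by a covering number is also standard, and is used by Azizyan, Singh and Wasserman (2011).

*Outline.* Section 2 sets up the model, and Section 3 bounds the risk of the kernel estimator. Section 4 proves the theorem. Section 5 treats unknown parameters, and Section 6 concludes. The supplement holds two side results.

## 2. Definitions

Let $X\in\mathcal X=[0,1]^d$ and $|Y|\le M$, and put $f(x)=\mathbb E(Y\mid X=x)$. The labeled data $(X_1,Y_1),\dots,(X_n,Y_n)$ are drawn from $P$. The unlabeled data $X_{n+1},\dots,X_{n+m}$ and a test point $X_0$ are drawn from $P_X$. All draws are independent. The risk of an estimator is
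$$R_P(\hat f)=\mathbb E\big(\hat f(X_0)-f(X_0)\big)^2 .$$
We write $R_S(\mathcal P)$ for the minimax risk over a class $\mathcal P$ among estimators that use only the labeled data. We write $R_{SS}(\mathcal P)$ when both samples may be used.

Let $K:[0,\infty)\to[0,\kappa]$ be such that $K(\|x\|)$ is a probability density on $\mathbb R^d$ whose support has diameter $C_0$. Set
$$p_\sigma(x)=\int\sigma^{-d}K\Big(\frac{\|x-v\|}{\sigma}\Big)dP_X(v),\qquad D(x,y)=\inf_\Gamma\int_\Gamma e^{-\alpha p_\sigma}\,ds,$$
where $\Gamma$ ranges over rectifiable curves from $x$ to $y$. We call the integral the *cost* of $\Gamma$. Note that $D(x,y)\le\|x-y\|$. Replacing $P_X$ by the empirical distribution of the unlabeled data defines $\hat p_\sigma$ and $\hat D$.

The class $\mathcal P(\alpha,\sigma,L)$ consists of those $P$ with $|f(x)-f(y)|\le LD(x,y)$ for all $x,y\in\mathcal X$. Let $\mathcal N(\varepsilon)$ be the least number of $D$-balls of radius $\varepsilon$ that cover the support of $P_X$.

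*Other notation.* The distance to the empty set is infinite. Constants $c,C$, and the meaning of "large $n$", never depend on $P$, $m$, $\alpha$ or $\sigma$.

## 3. Semisupervised kernel estimator

Let $\hat f_r(x)$ be the average of the $Y_i$ with $\hat D(x,X_i)\le r$, or $0$ if there are none.

**Theorem 3.1.** *Fix the unlabeled data. Suppose that $k$ measurable sets of $\hat D$-diameter at most $r$ cover the support of $P_X$. Suppose also that $|f(x)-f(y)|\le\beta$ whenever $x,y\in\mathcal X$ and $\hat D(x,y)\le r$. Then the conditional risk of $\hat f_r$ is at most*
$$\beta^2+\frac{2M^2k}{n+1}.$$

*Proof.* For $0\le i\le n$, let $\nu_i$ be the number of $j\in\{0,\dots,n\}$ with $\hat D(X_i,X_j)\le r$. Condition on $X_0,\dots,X_n$. If $\nu_0\ge2$, then $\hat f_r(X_0)$ has bias at most $\beta$ and variance at most $M^2/(\nu_0-1)$. If $\nu_0=1$, its squared error is at most $M^2$. In both cases the mean squared error is at most $\beta^2+2M^2/\nu_0$.

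Make the $k$ sets disjoint. If one of them holds $s$ of the points $X_0,\dots,X_n$, then each of those points has $\nu_i\ge s$. Hence $\sum_i1/\nu_i\le k$, and exchangeability gives $\mathbb E(1/\nu_0)\le k/(n+1)$. ∎

**Remark.** If $\|\hat p_\sigma-p_\sigma\|_\infty\le\varepsilon$, then $\hat D$ and $D$ agree within a factor $e^{\alpha\varepsilon}$. Taking $\beta=Lre^{\alpha\varepsilon}$ and $k=\mathcal N(e^{-\alpha\varepsilon}r/2)$ recovers Theorem 4.1 of ASW, with $2$ in place of $2+1/e$.

## 4. Minimax bounds

### 4.1. The class $\mathcal P_n$

Fix $0<\xi<d-3$ and $\gamma,L,C_1,C_2>0$. Put
$$h=n^{-1/(2+\xi)},\qquad \delta=n^{-1/(d-1)},\qquad \varepsilon_m=\sqrt{\frac{C_2\log m}{m\sigma^d}} .$$
The conditions of ASW are:

- (C1) $\mathcal N(\varepsilon)\le\max\{1,(C_1/\varepsilon)^\xi\}$ for all $\varepsilon\ge h$;
- (C2) $0\le\alpha\le(\log2)/\varepsilon_m$;
- (C3) $m^{-1/(d(1+\gamma))}\le\sigma\le\delta/(4C_0)$.

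Call $(\alpha,\sigma)$ *admissible* if it satisfies (C2) and (C3). Let $\mathcal Q(\alpha,\sigma)$ be the set of $P\in\mathcal P(\alpha,\sigma,L)$ that satisfy (C1). Let $\mathcal P_n$ be the union of these sets over all admissible pairs.

We make two remarks on these conditions.

1. We assume that (C3) can be met, since otherwise $\mathcal P_n$ is empty. Up to a constant factor, this is the hypothesis $m\ge n^{d(1+\gamma)/(d-1)}$ of ASW. For large $n$, every admissible pair then satisfies
$$m\ge n,\qquad \sigma\le1,\qquad m\sigma^d\ge m^{\gamma/(1+\gamma)},\qquad \alpha\le\sqrt{m\sigma^d}. \tag{1}$$
2. The maximum in (C1) is there only because a covering number is at least $1$. The proofs also cover $\xi=0$, if the bound in (C1) is then read as a constant that is at least $2$.

### 4.2. Supervised lower bound

Let $C_3=2^{d-1}\sqrt d\,\big/\int_0^\infty K$.

**Theorem 4.1.** *Let $n$ be large, and let $(\alpha,\sigma)$ be admissible with*
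$$\alpha\ge C_3\,n\sigma^{d-1}\log n. \tag{2}$$
*Such pairs exist, and*
$$R_S(\mathcal P_n)\ge R_S(\mathcal Q(\alpha,\sigma))\ge\frac{L^2}{512}\,n^{-2/(d-1)} .$$

*Proof.* By (C3), the right side of (2) is $O(\log n)$. By (1), the bound in (C2) exceeds a fixed positive power of $n$. So such pairs exist.

Let $\ell=\lfloor1/\delta\rfloor$. The *sites* are the points of $\{0,1/\ell,\dots,1\}^{d-1}\times\{1/2\}$. They are at least $\delta$ apart in the sup norm, and their number $q$ satisfies $n\le q\le2^{d-1}n$. The *hubs* are
$$a_0=(\tfrac12,\dots,\tfrac12,0),\qquad a_1=(\tfrac12,\dots,\tfrac12,1).$$

Let $\omega$ assign a bit $\omega(z)$ to each site $z$. Choose a site $Z$ uniformly. Independently, let $U$ equal $0$ with probability $1/2$ and be uniform on $[0,1]$ otherwise. Define $P_\omega$ as the law of
$$X=(1-U)Z+Ua_{\omega(Z)},\qquad Y=\tau\,\omega(Z),\qquad\text{where }\tau=L\delta/4\le M .$$
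The support of $X$ consists of two stars $W_0$ and $W_1$. The star $W_b$ is the union of the segments from $a_b$ to the sites with bit $b$. Two claims show that $P_\omega\in\mathcal Q(\alpha,\sigma)$.

*Claim 1: $P_\omega\in\mathcal P(\alpha,\sigma,L)$.*

Take $x=(1-s)z+sa_0\in W_0$ and $y=(1-t)z'+ta_1\in W_1$, where $z\ne z'$. Then $\|x-z\|_\infty=s/2$, $\|y-z'\|_\infty=t/2$ and $y_d-x_d=(s+t)/2$. Hence
$$\delta\le\|z-z'\|_\infty\le\|x-y\|_\infty+\frac{s+t}{2}\le2\|x-y\| ,$$
so the stars are at least $\delta/2$ apart.

By (C3), $p_\sigma$ vanishes at distance more than $\delta/8$ from the stars. Any curve from $W_0$ to $W_1$ therefore has length at least $\delta/4$ in the region where $p_\sigma=0$. Thus $D(W_0,W_1)\ge\delta/4$. The function
$$f(x)=\min\{LD(x,W_0),\tau\}$$
is $L$-Lipschitz for $D$. It equals $0$ on $W_0$ and $\tau$ on $W_1$, so $Y=f(X)$.

*Claim 2: $P_\omega$ satisfies (C1).*

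Each segment has length between $1/2$ and $\sqrt d/2$, so it carries mass at least $1/(q\sqrt d)$ per unit length. From any of its points $x$, it extends at least $1/4\ge C_0\sigma/2$ in one direction. Therefore
$$\alpha p_\sigma(x)\ge\frac{\alpha}{q\sqrt d}\int_0^\infty\sigma^{-d}K(t/\sigma)\,dt\ge\frac{\alpha}{C_3n\sigma^{d-1}}\ge\log n .$$
So every point of $W_b$ is within $D$-distance $\sqrt d/n\le h$ of $a_b$. This gives $\mathcal N(\varepsilon)\le2$ for $\varepsilon\ge h$.

If both stars are nonempty, then some two adjacent sites have different bits. So in all cases the support has $D$-diameter at most $\eta=1/\ell+4\sqrt d/n$, and $\mathcal N(\varepsilon)=1$ for $\varepsilon\ge\eta$. For $\varepsilon<\eta$ we have $(C_1/\varepsilon)^\xi\ge2$, because $\eta\to0$.

*Completion of the proof.* Let the bits be independent fair coins. Generate the test point and the labeled data from independent pairs $(Z_i,U_i)$, $0\le i\le n$. The event
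$$E=\{U_0=0,\ Z_0\notin\{Z_1,\dots,Z_n\}\}$$
has probability $\frac12(1-1/q)^n\ge\frac18$.

Condition on all the pairs and on every coin except the one at $Z_0$. On $E$, this fixes the labeled data and $X_0=Z_0$, while $f(X_0)$ is equally likely to be $0$ or $\tau$. Any supervised prediction then has mean squared error at least $\tau^2/4$. The risk averaged over $\omega$ is thus at least $\tau^2/32=L^2\delta^2/512$. ∎

### 4.3. Semisupervised upper bound

Theorem 4.1 of ASW assumes that
$$\mathbb P\big(\|\hat p_\sigma-p_\sigma\|_\infty>\varepsilon_m\big)\le1/m. \tag{G}$$
This does not hold throughout the class. If $K(0)>0$ and $P_X$ consists of two equal atoms at distance $\delta$, the error at an atom has order $\sigma^{-d}m^{-1/2}$. That is much larger than $\varepsilon_m$ when $m$ is polynomial in $n$. Kim et al. (2019) study this effect in general.

Fortunately, large errors occur only where the density is so high that travel costs almost nothing.

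**Lemma 4.2.** *Let $n$ be large and $(\alpha,\sigma)$ admissible. Suppose that (G) holds or that $K$ is Lipschitz. Then, with probability at least $1-1/m$, for all $x,y$,*
$$\hat D(x,y)\le2D(x,y)+1/m\qquad\text{and}\qquad D(x,y)\le2\hat D(x,y)+1/m. \tag{3}$$

*Proof.* Write $u=\alpha p_\sigma$ and $\hat u=\alpha\hat p_\sigma$. Under (G), condition (C2) gives $\|\hat u-u\|_\infty\le\log2$ with the required probability, and (3) follows. So let $K$ be Lipschitz, and put $T=(3d+1)\log m$.

*Claim 1: With probability at least $1-1/m$, there are at most $m^{3d}$ closed convex cells, each of diameter at most $1$, such that $u,\hat u\ge T$ on the cells and $|\hat u-u|\le\log2$ elsewhere.*

Both functions vanish outside $[-1,2]^d$. Tile this box with at most $m^{3d}$ closed cubes of diameter at most $m^{-2}$. By (1) and $d\ge4$, both functions have Lipschitz constant $O(\alpha\sigma^{-d-1})=O(m^{7/4})$. So each varies by at most $1/10$ on a cube.

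At the center $x$ of a cube, let $\theta=\min\{1,(T+1)/u(x)\}$. Then $\theta\hat u(x)$ has mean at most $T+1$. It is a sum of independent variables in $[0,b]$, where
$$b=\frac{\kappa\alpha}{m\sigma^d}\le\kappa m^{-\gamma/(2+2\gamma)} .$$
For such a sum $S$, Bernstein's inequality states that $\mathbb P(|S-\mathbb ES|>t)\le2\exp\{-t^2/(2b(\mathbb ES+t/3))\}$. Hence
$$\mathbb P\big(\theta|\hat u(x)-u(x)|>1/3\big)\le2\exp\Big\{-\frac1{18b(T+2)}\Big\}\le m^{-3d-1}.$$
With probability at least $1-1/m$, this deviation occurs at no center.

If $\theta=1$, then $|\hat u-u|\le1/3+2/10<\log2$ on the cube. If $\theta<1$, then $u(x)$ and $\hat u(x)$ are both at least $T+2/3$, so $u,\hat u\ge T$ on the cube. Take the cubes of the second kind as the cells.

*Claim 2: On this event, (3) holds.*

Take any curve from $x$ to $y$, and go through the cells one at a time. If the current curve meets the cell, replace the part between its first and last visits by the straight chord. The chords cost at most $m^{3d}e^{-T}=1/m$ in total, under either weight.

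What remains of the original curve lies outside the cells, apart from finitely many points. There $e^{-\hat u}\le2e^{-u}$. This proves the first inequality, and exchanging $u$ and $\hat u$ proves the second. ∎

The lemma also holds for nonincreasing kernels, such as the boxcar; see Supplement A.

**Theorem 4.3.** *Let $n$ be large, $(\alpha,\sigma)$ admissible and $P\in\mathcal Q(\alpha,\sigma)$. Suppose that (G) holds, or that $K$ is Lipschitz or nonincreasing. Then*
$$R_P(\hat f_{5h})\le Cn^{-2/(2+\xi)} .$$

*Proof.* By (C1), at most $(C_1/h)^\xi$ balls of $D$-radius $h$ cover the support. When (3) holds, each has $\hat D$-diameter at most $4h+1/m\le5h$. Also, $\hat D(x,y)\le5h$ implies $|f(x)-f(y)|\le11Lh$. When (3) fails, the squared error is at most $4M^2$. Theorem 3.1 now gives
$$R_P(\hat f_{5h})\le121L^2h^2+\frac{2M^2C_1^\xi}{nh^\xi}+\frac{4M^2}{m}\le Ch^2,$$
since $nh^{2+\xi}=1$ and $m\ge n$. ∎

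### 4.4. Comparing the two bounds

Dividing the upper bound by the lower bound gives the main result.

**Corollary 4.4.** *Let $(\alpha,\sigma)$ be admissible and satisfy (2). If the hypothesis of Theorem 4.3 holds throughout $\mathcal Q=\mathcal Q(\alpha,\sigma)$, then*
$$\frac{R_{SS}(\mathcal Q)}{R_S(\mathcal Q)}\le Cn^{-2(d-3-\xi)/((2+\xi)(d-1))}\to0. \tag{4}$$

## 5. Adapting to unknown parameters

Sample splitting removes the need to know $(\alpha,\sigma)$. The selection step below is standard [Györfi et al. (2002), Chapter 7], and we include its proof.

**Theorem 5.1.** *Let $K$ be Lipschitz and $n$ large. Let $\Theta$ be any nonempty set of admissible pairs, $\mathcal P=\bigcup_\Theta\mathcal Q(\alpha,\sigma)$ and $J=\min\{|\Theta|,m^5\}$. Then*
$$R_{SS}(\mathcal P)\le C\Big(n^{-2/(2+\xi)}+\frac{\log J}{n}\Big).$$
*Hence (4) holds for $\mathcal P$ if $\log J=O(n^{\xi/(2+\xi)})$ and some pair in $\Theta$ satisfies (2). In particular, it holds for $\mathcal P_n$ when $\log m=O(n^{\xi/(2+\xi)})$.*

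*Proof.* Divide $[0,\sqrt m]\times[0,1]$ into squares of side $m^{-2}$, and keep one pair of $\Theta$ from each square that meets $\Theta$. At most $J$ pairs remain. For each, compute $\hat f_{10h}$ from the first $\lfloor n/2\rfloor$ labeled points.

On the rectangle $0\le\alpha\le\sqrt m$, $m^{-1/d}\le\sigma\le1$, the function $\alpha\hat p_\sigma(x)$ is $O(m^{7/4})$-Lipschitz in $(\alpha,\sigma)$. So some retained pair gives a metric within a factor $2$ of the $\hat D$ for the true pair. The proof of Theorem 4.3, with $r=10h$ and $\beta=41Lh$, shows that this candidate has risk at most $Ch^2$.

Let $\hat g$ be the candidate with least squared error on the other $v=\lceil n/2\rceil$ labeled points, and condition on the candidates. For a candidate $g$, put
$$\mathcal E(g)=\int(g-f)^2dP_X,\qquad V_g=(Y-g(X))^2-(Y-f(X))^2 .$$
Then $\mathbb EV_g=\mathcal E(g)$, $|V_g|\le4M^2$ and $\mathbb EV_g^2\le16M^2\mathcal E(g)$. Take $\lambda=1/(32M^2)$. Since $e^{-s}\le1-s+s^2$ for $|s|\le1$, we get $\mathbb Ee^{-\lambda V_g}\le e^{-\lambda\mathcal E(g)/2}$. The validation averages $\bar V_g$ therefore satisfy
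$$\mathbb E\sum_g\exp\{\lambda v(\mathcal E(g)/2-\bar V_g)\}\le J .$$
Jensen's inequality gives $\mathbb E[\mathcal E(\hat g)/2-\bar V_{\hat g}]\le(\log J)/(\lambda v)$. Finally, $\mathbb E\bar V_{\hat g}\le\min_g\mathcal E(g)$ by the choice of $\hat g$. Averaging over the candidates completes the proof. ∎

## 6. Discussion

The two stars show where the advantage of unlabeled data comes from. A learner who knows $P_X$ can follow the segment from any site to its hub, and so has only two values to learn. A learner with only $n$ labeled points misses a constant fraction of the segments, and must guess at their sites.

The lower bound uses no regularity of the kernel. For kernels that are neither Lipschitz nor nonincreasing, our upper bound remains conditional on (G), as Theorem 4.1 of ASW is.

## Supplement

### A. Nonincreasing kernels

Only Claim 1 of Lemma 4.2 needs a new proof. We use the relative Vapnik–Chervonenkis inequalities [Boucheron, Bousquet and Lugosi (2005), Theorem 5.1], which Jiang (2017) also applies to density estimation. For the empirical distribution $\hat P_X$ of the unlabeled data, they give
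$$\Big|\sqrt{\hat P_X(B)}-\sqrt{P_X(B)}\Big|\le C\sqrt{(\log m)/m}$$
for all Euclidean balls $B$ simultaneously, with probability at least $1-1/m$.

Write $K=\int_0^\kappa I(K>t)\,dt$. The triangle inequality in $L^2(dt)$ gives $|\sqrt{\hat u}-\sqrt u|\le C\sqrt{b\log m}$ everywhere. Hence $|\hat u-u|\le\log2$ where $\hat u\le2T+1$, and $u\ge T$ where $\hat u\ge2T$.

Now round $K$ down to a multiple of $\kappa/m$. This lowers $\hat u$ by at most $b\le1$, and makes it a positive combination of the indicators of $m^2$ balls. For each $x$ with $\hat u(x)>2T+1$, intersect those balls that contain $x$. The intersection is convex, has diameter at most $1$, and satisfies $\hat u\ge2T$ throughout.

The map $x\mapsto(x,\|x\|^2)$ turns the balls into $m^2$ half-spaces in $\mathbb R^{d+1}$. So there are $O(m^{2d+2})\le m^{3d}$ such intersections. Use their closures as the cells. Because balls are strictly convex, a chord of the closure lies in the intersection itself except at its ends. This is all that Claim 2 requires. ∎

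### B. A single estimator needs a restriction on $m$

**Proposition.** *Let $1\le\xi<d-3$, let $K$ be Lipschitz with $K(0)>0$, and let $C_1$ be large enough. For each large $n$ and all sufficiently large $m$, we have $R_{SS}(\mathcal P_n)\ge cn^{-2/(d-1)}$.*

*Proof.* We encode every $\omega$ from Section 4.2 in one marginal distribution, each at its own scale $\sigma_\omega$, with $\alpha=1$. Write $x=(x',x_d)$ and set
$$g_\omega(x')=\min\big\{\delta,\ \operatorname{dist}(x',\{z':\omega(z)=0\})\big\},\qquad F_\omega(x)=x_d-g_\omega(x').$$
Then $F_\omega$ is $\sqrt2$-Lipschitz and equals $1/2-\delta\omega(z)$ at a site $z$.

Let $H_\omega$ be the union of the graphs over $[0,1]^{d-1}$ of the functions $s+g_\omega$, truncated to $[0,1]$, for $s\in(h/2)\mathbb Z\cap[-1,1]$. Let $\mu_\omega$ put mass $n\sigma_\omega^d$ on each point of a minimal $c\sigma_\omega$-net of $H_\omega$, where $K\ge K(0)/2$ on $[0,c]$. Its total mass is $O(n\sigma_\omega/h)$.

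Order the $\omega$, and choose the $\sigma_\omega\le\delta/(4C_0)$ in turn, small enough for the following to hold.

1. The measures $\mu_\omega$ together have mass at most $1/(2n+2)$. Those after $\omega$ together have mass at most $\sigma_\omega^d/\kappa$.
2. Let $B_\omega$ be the $C_0\sigma_\omega$-neighborhood of $H_\omega$, the sites and the atoms of the earlier measures. Then $F_\omega(B_\omega)\cap[1/2-\delta,1/2]$ has length at most $\delta/2$.

The second condition can be met because $F_\omega$ takes only finitely many values in $[1/4,3/4]$ on the set being thickened. Let $P_X$ be $\sum_\omega\mu_\omega$, with the remaining mass spread uniformly over the sites. For large $m$, every pair $(1,\sigma_\omega)$ is admissible.

Consider the metric $D$ for $(1,\sigma_\omega)$. On $H_\omega$ we have $p_{\sigma_\omega}\ge nK(0)/2$, so each graph has $D$-diameter at most $h/2$. For $h\le\varepsilon\le\sqrt d$, some $O(1/\varepsilon)$ of the graphs come within $\varepsilon/2$ of every point of $\mathcal X$. For larger $\varepsilon$, one ball suffices. This gives (C1).

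Off $B_\omega$ we have $p_{\sigma_\omega}\le1$. By the second condition, a curve joining sites with different bits has length at least $\delta/(2\sqrt2)$ off $B_\omega$. It therefore costs at least $\delta/8$. Take $Y=f_\omega(X)$, where
$$f_\omega(x)=\min\{LD(x,\{z:\omega(z)=0\}),\ L\delta/8\}.$$
This distribution lies in $\mathcal Q(1,\sigma_\omega)$, and $f_\omega(z)=L\delta\omega(z)/8$ at each site.

The unlabeled data carry no information about $\omega$. With probability at least $1/8$, the points $X_0,\dots,X_n$ are all sites and $X_0$ differs from the others. The coin argument of Theorem 4.1 now applies to every semisupervised estimator. ∎
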